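\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{center}
{\large\bf Equilibrium with limited participation for general dividend streams}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}
\vskip .3in

We consider finitely many exponential agents who all trade an annuity, while only one of them may trade the stock. We prove that a Radner equilibrium exists under moment conditions alone. The filtration is arbitrary, and dividends and incomes need not be Markovian, continuous, or semimartingales. When the Pareto efficient bond price is bounded away from zero, we give a necessary and sufficient condition for existence in the two-agent model and prove that the annuity price and the allocation are unique. These results extend the theorem of Weston~\cite{W}, which treats It\^o dividends with bounded coefficients, to geometric Brownian, L\'evy, and Gaussian dividends, among others. We also show that the unrestricted statement is false: one nonnegative dividend stream admits no equilibrium, and another admits a continuum of them.

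\section{Introduction}

For which dividend streams does an economy with limited stock market participation have an equilibrium, and when is it unique? We address both questions for agents with exponential utility from running and terminal consumption.

The model originates with Basak and Cuoco~\cite{BC}, whose constrained agent is logarithmic. Guasoni et al.~\cite{GLL} prove existence for two agents with a common power utility and a geometric Brownian dividend. The work closest to ours is Weston~\cite{W}. She proves existence for two exponential agents in the filtration of a single Brownian motion $B$, assuming that $dD=\mu_Ddt+\sigma_DdB$ with $\mu_D$, $\sigma_D$, and $1/\sigma_D$ bounded. This excludes geometric Brownian motion and the Ornstein--Uhlenbeck process. Her uniqueness statement concerns bounded solutions of a backward stochastic differential equation (BSDE), rather than equilibria. Related results are due to Weston and \v Zitkovi\'c~\cite{WZ}, for an annuity market with bounded Markovian incomes, and to Weston~\cite{W2}, again for bounded coefficients.

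We make three contributions. First, we replace all structural hypotheses by moment conditions, and we allow many constrained agents with unspanned incomes. Second, we prove uniqueness of the equilibrium itself for a class of economies that contains those of \cite{W} and \cite{WZ}. For two agents without income and a Pareto efficient bond price bounded away from zero, existence is equivalent to
\[
 \E\big[|D_T|e^{-\alpha_1D_T}\big]<\infty,
\]
where $\alpha_1$ is the stockholder's risk aversion. Third, we show that control of the lower tail of $D$ does not by itself give existence, and that Gaussian tails do not give uniqueness. Multiplicity is known for infinite-horizon exponential economies from Calvet~\cite{Cal} and Toda~\cite{Toda}. Our example, which has a finite horizon, was motivated by the unstable backward dynamics in \cite{Cal}.

Equilibria of this kind are usually obtained from systems of quadratic BSDEs. The proof in \cite{WZ} uses the Markovian theory of Xing and \v Zitkovi\'c~\cite{XZ}, and the proof in \cite{W} uses the diagonally quadratic theory of Fan et al.~\cite{FHT}. The recent results of Fan et al.~\cite{FHT2} for general unbounded data require a Brownian filtration, exponential moments of all orders, and one-sided linear growth in the unknown. None of these is available here. Instead, we trap the solution between autarky and Pareto efficiency, solve up to a sequence of stopping times, and select a convergent sequence of local solutions by means of random indices. The selection adapts the Mittag-Leffler argument for inverse limits \cite[Ch.~II, \S3.5]{Bou}. It is related to the use of limit points of finite-horizon equilibria by Mertens and Parthasarathy~\cite{MP} and to the measurable subsequences of Kabanov and Stricker~\cite{KS}.

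Two further ideas come from earlier work. The reduction of the agents' problems through a traded annuity is that of \cite{WZ}; see also Christensen and Larsen~\cite{CL}. The observation that the resulting system can be diagonalized is from \cite{W}. Our BSDE is an exponential transform of such a diagonal system.

Section~\ref{s:model} describes the model, and Section~\ref{s:main} states the results. Section~\ref{s:impl} gives consequences and examples. All theorems are proved in Section~\ref{s:proofs}.

\section{Model set-up}\label{s:model}

Fix $T<\infty$ and a filtered probability space that satisfies the usual conditions, with $\sF_0$ trivial. We write $\E_t$ for conditional expectation given $\sF_t$. Let $\mu(dt):=dt+\delta_T(dt)$ on $[0,T]$, let $m:=\bP\otimes\mu$, and write $m(h):=\E\int h\,d\mu$. For progressively measurable $h\in L^1(m)$, let $\Pi(h)$ be the c\`adl\`ag version of
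\[
 \Pi(h)_t:=\E_t\int_{[t,T]}h\,d\mu .
\]
Then $\Pi(h)_T=h_T$, and $\Pi(h)+\int_0^\cdot h\,dt$ is a martingale. Moreover, $\Pi(h)$ is of class (D), meaning that its values at stopping times are uniformly integrable. A c\`adl\`ag process is called \emph{positive} if each path is bounded below by a strictly positive number. If $h>0$, then $\Pi(h)\ge\E_\cdot[h_T]$ is positive. Constants $C$ may change from line to line.

\medskip\noindent{\bf The financial market.}
An annuity and a stock are each in unit supply. They pay dividends $\mu(dt)$ and $D_t\,\mu(dt)$, where $D$ is an adapted c\`adl\`ag process. Their prices are adapted c\`adl\`ag processes $A$ and $S$ such that $A$ is positive, $A_T=1$, $S_T=D_T$, and $R:=S/A$ is a semimartingale.

\medskip\noindent{\bf Economic agents.}
There are $I\ge2$ agents. Agent $i$ has risk aversion $\alpha_i>0$, time preference $\rho_i\ge0$, and an adapted c\`adl\`ag income rate $e_i$. She starts with $\theta_{i,0-}$ annuities and $\psi_{i,0-}$ shares of stock, where $\sum_i\theta_{i,0-}=1$, $\psi_{1,0-}=1$, and $\psi_{j,0-}=0$ for $j\ge2$. The \emph{basic model} is the case $I=2$, $e_1=e_2=0$ studied in \cite{W}.

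A \emph{strategy} $(\theta,\psi,c)$ for agent $i$ consists of predictable positions $\theta,\psi$ and a progressively measurable consumption process $c$. We require that $\psi=0$ if $i\ge2$, and that $W:=\theta+\psi R$ satisfies
\begin{equation}\label{sf}
 W_t=\theta_{i,0-}+\psi_{i,0-}R_0+\int_0^t\psi\,dR+\int_0^t\frac{\theta+\psi D+e_i-c}{A}\,ds,
 \qquad c_T=W_T+e_{i,T},
\end{equation}
with both integrals well defined. This is the usual self-financing condition, written in units of the annuity. A strategy is \emph{bounded} if $\theta$ and $\psi$ are. The agent maximizes $-m(e^{-\rho_it-\alpha_ic})$. Define
\[
 \hat e_i:=e_i+\psi_{i,0-}D,\qquad \eta_{i,t}:=e^{-\rho_it-\alpha_i\hat e_{i,t}},
\]
and call $n:=\alpha_i(c-\hat e_i-\theta_{i,0-})$ the \emph{net trade} of the strategy. Equivalently, the agent minimizes
\[
 J_i(n):=m(\eta_ie^{-n}).
\]
Keeping the initial positions corresponds to $n=0$.

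Positions are required to be bounded in \cite{W}. Following Schachermayer~\cite{Sch} and Biagini and \v Cern\'y~\cite{BCe}, we take the closure of the bounded strategies, which leaves the value of each agent's problem unchanged.

\begin{definition}
A strategy of agent $i$ with net trade $n$ is \emph{admissible} if $J_i(n)<\infty$ and there are bounded strategies with net trades $n^k$ such that $\eta_ie^{-n^k}\to\eta_ie^{-n}$ in $L^1(m)$.
\end{definition}

\noindent{\bf Equilibrium.} Consumption processes that agree $m$-a.e.\ are identified.

\begin{definition}
Prices $(A,S)$ and admissible strategies $(\theta_i,\psi_i,c_i)_{i\le I}$ form an \emph{equilibrium} if each strategy is optimal among that agent's admissible strategies, and
\[
 \sum_i\theta_i=1,\qquad\psi_1=1,\qquad\sum_ic_i=1+\sum_i\hat e_i .
\]
\end{definition}

Let $\alpha_\Sigma:=(\sum_i1/\alpha_i)^{-1}$ and $\kappa_i:=\alpha_\Sigma/\alpha_i$, so that $\sum_i\kappa_i=1$. The geometric mean $G(p):=\prod_ip_i^{\kappa_i}$ is concave on $(0,\infty)^I$. Up to a constant, $G(\eta)$ is the representative agent's marginal utility. When $G(\eta)\in L^1(m)$, the Pareto efficient annuity price is therefore
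\[
 A^{PE}:=\Pi(G(\eta))/G(\eta).
\]
It is an explicit function of the model inputs. Our first two assumptions control the lower and upper tails of the endowments, respectively.

\begin{assumption}\label{a1}
For some $\eps>0$, we have $m(\eta_1e^{\eps|D|})<\infty$ and $m(\eta_i^{1+\eps})<\infty$ for all $i$.
\end{assumption}

\begin{assumption}\label{a2}
For some $\eps>0$, the random variables $\sup_t(A^{PE}_t)^{-\eps}$ and $\sup_t\exp(\eps e_{j,t})$, $j\ge2$, are integrable.
\end{assumption}

In the basic model, Assumption~\ref{a1} says that $m(e^{-\beta D})<\infty$ for some $\beta>\alpha_1$. For uniqueness, we strengthen Assumption~\ref{a2} as follows.

\begin{assumption}\label{a3}
We have $G(\eta)\in L^1(m)$, and there is a constant $C$ such that, for all $t$ and all $j\ge2$,
\[
 A^{PE}_t\ge1/C\qquad\text{and}\qquad\E_t\exp\Big(\alpha_j\sup_{s\ge t}|e_{j,s}-e_{j,t}|\Big)\le C.
\]
\end{assumption}

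\section{Main results}\label{s:main}

For $p\in(0,\infty)^I$, set
\[
 u_i(t,p):=\log\frac{\eta_{i,t}\,G(p)}{p_i\,G(\eta_t)},\qquad
 F_i(t,p):=\eta_{i,t}\,g(u_i(t,p)),\qquad g(u):=(1+u)e^{-u}.
\]
We construct equilibria from the BSDE system
\begin{equation}\label{bsde}
 dP_t=-F(t,P_t)\,dt+dM_t,\qquad P_T=\eta_T .
\end{equation}
A \emph{solution} is an adapted c\`adl\`ag process $P$, with positive components of class (D), that satisfies \eqref{bsde} for some local martingale $M$. Given a solution, write $u_i:=u_i(\cdot,P)$ and define
\begin{equation}\label{cand}
\begin{gathered}
 A:=\frac{G(P)}{G(\eta)},\qquad \vt_i:=-\int_0^\cdot\frac{u_i}{A}\,dt,\qquad n_i:=\vt_i+u_i,\qquad \xi_i:=\eta_ie^{-n_i},\\
 \theta_i:=\theta_{i,0-}+\frac{\vt_i}{\alpha_i},\qquad\psi_i:=\psi_{i,0-},\qquad c_i:=\hat e_i+\theta_i+\frac{u_i}{\alpha_i},\qquad S:=\frac{\Pi(\xi_1D)}{\xi_1}.
\end{gathered}
\end{equation}

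\begin{theorem}\label{t:ver}
Let Assumption~\ref{a1} hold, and let $P$ solve \eqref{bsde}. Then \eqref{cand} defines prices and market clearing strategies, $\xi_iA=\Pi(\xi_i)$ for all $i$, and no agent can do better with a bounded strategy. If Assumption~\ref{a2} also holds, then \eqref{cand} is an equilibrium.
\end{theorem}

\begin{theorem}\label{t:ex}
If $\eta_i\in L^1(m)$ for all $i$, then \eqref{bsde} has a solution. Consequently, an equilibrium exists under Assumptions~\ref{a1} and~\ref{a2}.
\end{theorem}

The next two theorems concern all equilibria, whether or not they are assumed to come from \eqref{bsde}.

\begin{theorem}\label{t:un}
Under Assumption~\ref{a3}, all equilibria have the same annuity price and the same strategies, and these strategies are bounded. Under Assumptions~\ref{a1} and~\ref{a3}, there is exactly one equilibrium.
\end{theorem}

\begin{theorem}\label{t:iff}
In the basic model, suppose that for some constant $C$,
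\begin{equation}\label{bond}
 \E_t\big[e^{-\alpha_\Sigma(D_T-D_t)}\big]\ge1/C,\qquad t\in[0,T].
\end{equation}
Then an equilibrium exists if and only if $\E[|D_T|e^{-\alpha_1D_T}]<\infty$. Its annuity price and strategies are unique. Its stock price is also unique if $\E[e^{-\beta D_T}]<\infty$ for some $\beta>\alpha_1$.
\end{theorem}

Condition \eqref{bond} bounds the Pareto efficient zero-coupon bond price away from zero. One might hope that Assumption~\ref{a1}, which every nonnegative dividend satisfies in the basic model, gives existence and uniqueness by itself. Both conclusions fail.

\begin{theorem}\label{t:ce}
Consider the basic model with $T=\alpha_1=\alpha_2=1$ and $\rho_1=\rho_2=0$. Each of the following occurs on a suitable filtered probability space.
\begin{enumerate}
\item[(a)] $D\ge0$, all moments of $\sup_tD_t$ are finite, and there is no equilibrium.
\item[(b)] $D\ge0$ is nondecreasing, $\E[\exp(\eps D_T^2)]<\infty$ for some $\eps>0$, Assumptions~\ref{a1} and~\ref{a2} hold, and the equilibrium values of $A_0$ contain a nondegenerate interval.
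\end{enumerate}
\end{theorem}

\begin{remark}
We do not treat several stockholders with unspanned incomes. We also leave open uniqueness for Ornstein--Uhlenbeck dividends, and whether the examples in Theorem~\ref{t:ce}, which use jumps, have Brownian counterparts.
\end{remark}

\section{Equilibrium implications}\label{s:impl}

\subsection{Absence of bubbles}
In the equilibria \eqref{cand}, we have $\xi_1S=\Pi(\xi_1D)$ and $\xi_iA=\Pi(\xi_i)$. Each price thus equals the present value of its dividends for every agent who may trade the asset. This extends the finding of \cite{W}. By contrast, bubbles do occur with logarithmic and power utilities; see Hugonnier~\cite{H} and Larsen~\cite{L}.

\subsection{Comparison with the Pareto efficient economy}
Lemma~\ref{l:sys} below shows that every equilibrium satisfies $A\ge A^{PE}$, with no assumption on the inputs. This is a general counterpart of the interest rate comparison obtained for constant coefficients in \cite{W}.

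\subsection{Examples}\label{s:exs}
In the basic model, \eqref{bond} holds whenever $\bP(D_T\le D_t+C\,|\,\sF_t)\ge1/C$. This covers bounded dividends, geometric Brownian motion, and all L\'evy processes. In particular, a geometric Brownian dividend yields exactly one equilibrium for all parameter values.

By Jensen's inequality, \eqref{bond} also holds if $D-\int_0^\cdot\mu_Ddt$ is a martingale for some $\mu_D$ that is bounded above. Hence the economies of \cite{W} have exactly one equilibrium, even if the volatility degenerates or the filtration is larger.

For any $I$, Assumptions~\ref{a1} and~\ref{a3} hold when $D=0$ and the incomes are bounded. This gives existence and uniqueness for the annuity economy of \cite{WZ} without a Markov structure.

Finally, in the basic model, Assumption~\ref{a2} follows from Assumption~\ref{a1} if $\E[\exp(\eps\sup_t|D_t|)]<\infty$ for some $\eps>0$. Indeed, Jensen's inequality gives
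\[
 (A_t^{PE})^{-\delta}\le G(\eta_t)^\delta\,\E_t[G(\eta_T)^{-\delta}],
\]
and for small $\delta$ the Cauchy--Schwarz and Doob inequalities apply. By Fernique's theorem, the supremum norm of a continuous Gaussian process on $[0,T]$ has all exponential moments. An equilibrium therefore exists for every such dividend, including Ornstein--Uhlenbeck processes and fractional Brownian motion.

\section{Proofs}\label{s:proofs}

We begin with notation and four lemmas. If agent $i$ keeps her initial stock position and $\vt:=\alpha_i(\theta-\theta_{i,0-})$, then \eqref{sf} reduces to
\begin{equation}\label{sf2}
 d\vt=\frac{\vt-n}{A}\,dt,\qquad\vt_0=0,\qquad\vt_T=n_T .
\end{equation}
Let $\sL$ be the vector space of processes $h-\int_0^\cdot(h/A)\,dt$, where $h$ is progressively measurable, $h_T=0$, and both $h$ and $h/A$ are bounded. By \eqref{sf2}, these are bounded net trades of bounded strategies.

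We use Young's inequality
\begin{equation}\label{young}
 zh\le z\log(z/\eta_i)-z+\eta_ie^h,\qquad z\ge0,\ h\in\R,
\end{equation}
in which equality holds only for $z=\eta_ie^h$. A process $z\ge0$ has \emph{finite entropy} for agent $i$ if $z$ and $z\log(z/\eta_i)$ belong to $L^1(m)$. For such $z$ and any $h\ge0$, \eqref{young} gives
\begin{equation}\label{young2}
 m(\eta_ie^{\delta h})<\infty\ \text{ for some }\delta>0\quad\Longrightarrow\quad m(zh)<\infty .
\end{equation}

\begin{lemma}\label{l:euler}
Let $z\ge0$ be progressively measurable and $m$-integrable, with $m(zn)=0$ for all $n\in\sL$. Then $zA=\Pi(z)$ $m$-a.e. Moreover, for every progressively measurable $h\ge0$ with $h_T=0$,
\begin{equation}\label{pair}
 m(zh)=m\Big(z\int_0^\cdot\frac hA\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $h\ge0$ or $h/A$ is bounded, Fubini's theorem shows that the right side of \eqref{pair} equals $\E\int_0^Th\,\Pi(z)/A\,dt$. Applying the hypothesis with $h=(1\wedge A)\operatorname{sgn}(zA-\Pi(z))1_{\{t<T\}}$ gives the first claim, and \eqref{pair} follows.
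\end{proof}

An \emph{Euler system} consists of an annuity price $A$ and pairs $(\vt_i,n_i)_{i\le I}$ that satisfy \eqref{sf2} and
\[
 \sum_i\kappa_in_i=0,\qquad\xi_i:=\eta_ie^{-n_i}\in L^1(m),\qquad\xi_iA=\Pi(\xi_i)\quad m\text{-a.e.}
\]
Every equilibrium gives an Euler system. Indeed, market clearing yields \eqref{sf2} and $\sum_i\kappa_in_i=0$. Adding any $n\in\sL$ to a net trade preserves admissibility, so optimality gives $m(\xi_in)=0$, and Lemma~\ref{l:euler} applies.

\begin{lemma}\label{l:sys}
Given an Euler system, set $P_i:=e^{\vt_i}\Pi(\xi_i)$.
\begin{enumerate}
\item[(a)] We have $G(\eta)\in L^1(m)$, $A=G(P)/G(\eta)\ge A^{PE}$, and $n_i-\vt_i=u_i(\cdot,P)$ $m$-a.e. The process $P$ satisfies \eqref{bsde} for some local martingale $M$.
\item[(b)] $P_{i,t}\ge\E_t[\inf_{s\ge t}\eta_{i,s}A_s]$.
\item[(c)] Under Assumption~\ref{a3}, there is no other Euler system. Moreover, each $\vt_i$ is bounded, $\eta_{1,T}$ is integrable, and
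\begin{equation}\label{xibd}
 \xi_1\le C\eta_1^{\kappa_1}Z^{1-\kappa_1},\qquad\text{where }Z_t:=\E_t[\eta_{1,T}].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $G(\eta)=G(\xi)\le\sum_i\xi_i$, and \eqref{sf2} gives $\sum_i\kappa_i\vt_i=0$. Hence $G(P)=G(\Pi(\xi))=AG(\eta)$, first $m$-a.e.\ and then at all times by right-continuity. H\"older's inequality gives $G(\Pi(\xi))\ge\Pi(G(\xi))$, which is $A\ge A^{PE}$. Next, $n_i-\vt_i=\log(\eta_iA/P_i)=u_i$. By the product rule, the drift of $P_i$ is $-(1+u_i)P_i/A=-F_i$.

(b) Consider the random probability measure
\[
 \nu_t(ds):=A_s^{-1}\exp\Big(-\int_t^sA_r^{-1}dr\Big)\mu(ds)\quad\text{on }[t,T].
\]
Solving \eqref{sf2} backward gives $\vt_{i,t}=\int n_i\,d\nu_t$. By Jensen's inequality, applied pathwise,
\[
 \int_{[t,T]}\xi_i\,d\mu\ge\inf_{s\ge t}(\eta_{i,s}A_s)\int e^{-n_i}d\nu_t\ge e^{-\vt_{i,t}}\inf_{s\ge t}(\eta_{i,s}A_s).
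\]
Now take conditional expectations.

(c) By (a), $1/A$ is bounded. The local martingale $L_i:=\Pi(\xi_i)\exp(\int_0^\cdot A^{-1}dt)$ is then of class (D), so it is a martingale. Another pathwise application of Jensen's inequality gives
\[
 \E_t\int_{[t,T]}\eta_i\,d\mu=e^{-\int_0^tA^{-1}ds}\,\E_t\Big[L_{i,T}\int e^{n_i}d\nu_t\Big]\ge P_{i,t}.
\]
Set $w_i:=\log(\eta_i/P_i)$ and $\bar w:=\sum_i\kappa_iw_i=-\log A$. For $j\ge2$, the last display and Assumption~\ref{a3} bound $w_j$ from below. Part (b), Assumption~\ref{a3}, and Jensen's inequality bound it from above. Thus $w$ takes values in the convex set
\[
 \mathcal W:=\{w\in\R^I:\ \bar w\le C,\ |w_j|\le C\text{ for }j\ge2\},
\]
where $C$ depends only on the inputs. On $\mathcal W$ we have $|w_1|\le C'(1+|\bar w|)$, so the functions $f_i(w):=e^{\bar w}(1+w_i-\bar w)$ and their gradients are bounded there.

Since $f_i(w)=(1+u_i)/A$, the process $\vt_i$ is bounded, and $\eta_{i,T}=e^{\vt_{i,T}}\xi_{i,T}$ is integrable. Since $L_i=P_i\exp\int_0^\cdot f_i(w)dt$, we obtain
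\begin{equation}\label{rep}
 P_{i,t}=\E_t\Big[\eta_{i,T}\exp\int_t^Tf_i(w_s)\,ds\Big].
\end{equation}
In particular, $P_1\le CZ$. Also $1/A\le C(\eta_1/P_1)^{\kappa_1}$, so $\xi_1=e^{-\vt_1}P_1/A$ satisfies \eqref{xibd}.

Let $w'$ come from a second Euler system, and let $\Lambda$ be a Lipschitz constant of $f$ on $\mathcal W$ for the maximum norm. By \eqref{rep}, $\max_i|w_i-w_i'|$ is bounded by a constant $C$. Using \eqref{rep} inductively gives $\max_i|w_{i,t}-w'_{i,t}|\le C\Lambda^k(T-t)^k/k!$ for every $k$. Hence $P=P'$, and by (a) and \eqref{sf2}, $P$ determines the system.
\end{proof}

\begin{lemma}\label{l:budget}
Fix prices and an agent $i$ with $\eta_i\in L^1(m)$. Let $\xi>0$ have finite entropy and satisfy $\xi A=\Pi(\xi)$ $m$-a.e. If $i=1$, assume also that $\xi D\in L^1(m)$ and $R\,\Pi(\xi)=\Pi(\xi D)$. Then every bounded strategy with $J_i(n)<\infty$ satisfies $\xi n\in L^1(m)$ and $m(\xi n)\le0$.
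\end{lemma}

\begin{proof}
Put $V:=\Pi(\xi)$, $\tilde\theta:=\theta-\theta_{i,0-}$, $\tilde\psi:=\psi-\psi_{i,0-}$, and $\tilde W:=\tilde\theta+\tilde\psi R$. By \eqref{sf}, $\tilde W_0=0$ and $\tilde W_-=\tilde\theta+\tilde\psi R_-$. Integration by parts gives
\[
 d(V\tilde W)+\alpha_i^{-1}\xi n\,dt=\tilde\theta\,(dV+\xi\,dt)+\tilde\psi\,\big(d(VR)+\xi D\,dt\big).
\]
Thus $\alpha_iV\tilde W+\int_0^\cdot\xi n\,dt$ is a local martingale that starts at zero and ends at $\int\xi n\,d\mu$. The process $V\tilde W$ is of class (D), and $m(\xi n^-)<\infty$ by \eqref{young2}. Localization and Fatou's lemma finish the proof.
\end{proof}

Suppose now that $\eta_i\in L^1(m)$ for all $i$. Define the compact random sets
\[
 K_t:=\big\{p\in(0,\infty)^I:\ p_i\le\Pi(\eta_i)_t\text{ for all }i,\quad G(p)\ge\Pi(G(\eta))_t\big\}.
\]
The two constraints correspond to autarky and to Pareto efficiency. H\"older's inequality gives $\Pi(\eta)_t\in K_t$, and $K_T=\{\eta_T\}$. Let $\tau_k$ be the first time that one of the processes $\eta_i$, $\Pi(\eta_i)$, $\Pi(G(\eta))$ lies outside $(1/k,k)$, capped at $T$. These processes are positive and c\`adl\`ag, so almost surely $\tau_k=T$ for all large $k$.

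\begin{lemma}\label{l:apriori}
Let $\sigma\le\tau$ be stopping times. Suppose that on $[\sigma,\tau]$, the process $P$ is positive, is of class (D), and has the dynamics in \eqref{bsde}. If $P_\tau\in K_\tau$, then $P\in K$ on $[\sigma,\tau]$.
\end{lemma}

\begin{proof}
Since $g\le1$, we have $F_i\le\eta_i$. Since $\sum_i\kappa_iu_i=0$, we have
\begin{equation}\label{gradG}
 \nabla G(p)\cdot F(t,p)=G(\eta_t)\sum_i\kappa_i(1+u_i)=G(\eta_t).
\end{equation}
By It\^o's formula and the concavity of $G$, each of $\Pi(\eta_i)-P_i$ and $G(P)-\Pi(G(\eta))$ is a local martingale minus a nondecreasing process. Being of class (D), they are supermartingales. They are nonnegative at $\tau$, and hence on $[\sigma,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ver}]
By Lemma~\ref{l:apriori}, $P\in K$. We have $A_T=1$, $u_{i,T}=0$, and $\sum_i\kappa_iu_i=0$. Hence \eqref{sf2} and the clearing conditions hold. Fix an agent $i$.

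\medskip\noindent{\it Step 1: The Euler equation.}
Let $V:=P_ie^{-\vt_i}=\xi_iA$. Since $F_i=(1+u_i)P_i/A$,
\[
 dV=-\xi_i\,dt+e^{-\vt_i}dM_i,\qquad d(V\vt_i)=-\xi_in_i\,dt+\vt_ie^{-\vt_i}dM_i .
\]
Before $\tau_k$, the processes $u_i$, $1/A$, $\vt_i$, and $\xi_i$ are bounded. Both local martingales, stopped at $\tau_k$, are therefore of class (D). In particular,
\begin{equation}\label{stopped}
 \E\Big[V_{\tau_k}\vt_{i,\tau_k}+\int_0^{\tau_k}\xi_in_i\,dt\Big]=0 .
\end{equation}
The inequality $xe^{-x}\le1$ gives $V\vt_i^+\le\Pi(\eta_i)$ and $\xi_in_i\le\eta_i$. So \eqref{stopped} implies that $\E[V_{\tau_k}\vt_{i,\tau_k}^-]\le m(\eta_i)$. For $b>0$, splitting on the event $\{\vt_{i,\tau_k}\ge-b\}$ yields
\[
 \E[V_{\tau_k};\,\tau_k<T]\le e^b\,\E[\Pi(\eta_i)_{\tau_k};\,\tau_k<T]+m(\eta_i)/b .
\]
Letting $k\to\infty$ and then $b\to\infty$ shows that the left side tends to zero. Thus $V_0=m(\xi_i)$, the nonnegative local martingale $V+\int_0^\cdot\xi_idt$ is a martingale, and $V=\Pi(\xi_i)$. So \eqref{cand} gives an Euler system, whose process in Lemma~\ref{l:sys} is $P$.

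The random variables in \eqref{stopped} equal $\int\xi_in_i\,d\mu$ for large $k$. They are bounded above by the uniformly integrable family $\E_{\tau_k}\int\eta_i\,d\mu$, so Fatou's lemma gives $m(\xi_in_i)\ge0$. As $\xi_in_i\le\eta_i$, it follows that $\xi_i$ has finite entropy.

\medskip\noindent{\it Step 2: Comparison with bounded strategies.}
By Assumption~\ref{a1} and \eqref{young2}, $\xi_1D\in L^1(m)$. Hence $S$ is well defined, and $R=\Pi(\xi_1D)/\Pi(\xi_1)$ is a semimartingale. For a bounded strategy with $J_i(n)<\infty$, convexity and Lemma~\ref{l:budget} give
\begin{equation}\label{compare}
 J_i(n)\ge J_i(n_i)+m(\xi_in_i)-m(\xi_in)\ge J_i(n_i)+m(\xi_in_i)\ge J_i(n_i).
\end{equation}
This inequality passes to all admissible strategies. It remains to show that $n_i$ is admissible under Assumption~\ref{a2}.

\medskip\noindent{\it Step 3: Estimates on $u_i$.}
Taking expectations in \eqref{bsde} up to $\tau_k$ and using $P_i\le\Pi(\eta_i)$, we find that $\E\int_0^{\tau_k}\eta_i(1-g(u_i))\,dt\le m(\eta_i)$. Since $e^{u^-}\le e^2+1-g(u)$ for all $u\in\R$,
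\begin{equation}\label{uminus}
 m\big(\eta_ie^{u_i^-}\big)<\infty .
\end{equation}
Let $\sE$ be the convex cone of processes $h\ge0$ with $m(e^{\delta h})<\infty$ for some $\delta>0$. Let $j\ge2$. Our assumptions give $|\log\eta_j|\in\sE$, and then \eqref{uminus} gives $u_j^-\in\sE$. By Lemma~\ref{l:sys}(a),(b) and Jensen's inequality,
\[
 \E[P_{j,t}^{-\delta}]\le\E\Big[\sup_s(\eta_{j,s}A_s^{PE})^{-\delta}\Big],
\]
which is finite for small $\delta$. Thus $\log^+(1/P_j)\in\sE$. Now
\[
 \kappa_1u_1^+\le\sum_{j\ge2}\kappa_ju_j^-,\qquad u_j^+\le|\log\eta_j|+\log^+(1/P_j)+A1_{\{t<T\}} .
\]
For every $i$, we conclude that
\begin{equation}\label{uplus}
 u_i^+\le h+A1_{\{t<T\}}\quad\text{for some }h\in\sE .
\end{equation}
By H\"older's inequality and Assumption~\ref{a1}, $m(\eta_ie^{\delta h})<\infty$ for small $\delta>0$.

\medskip\noindent{\it Step 4: Admissibility.}
We give a direct form of the minimal entropy argument; compare \cite{six}. Let $J^*:=\inf_{\sL}J_i$, and take a minimizing sequence $n^k\in\sL$. After replacing $n^k$ by the minimizer of $J_i$ on $\{\lambda n^k:0\le\lambda\le1\}$, we may assume that $z_k:=\eta_ie^{-n^k}$ satisfies $m(z_kn^k)\ge0$. We have
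\[
 m\big((\sqrt{z_k}-\sqrt{z_l})^2\big)=J_i(n^k)+J_i(n^l)-2J_i\big(\tfrac12(n^k+n^l)\big)\longrightarrow0 .
\]
So $z_k$ converges in $L^1(m)$ to some $z$ with $m(z)=J^*$. Fatou's lemma gives $m(z\log(z/\eta_i))\le0$, so $z$ has finite entropy. For $n\in\sL$ and $\lambda\in\R$, we have $m(ze^{-\lambda n})=\lim_kJ_i(n^k+\lambda n)\ge m(z)$. Hence $m(zn)=0$, and Lemma~\ref{l:euler} applies to $z$.

By \eqref{pair}, $m(zA1_{\{t<T\}})\le Tm(z)$. Together with \eqref{young2}, \eqref{uminus}, and \eqref{uplus}, this gives $m(z|u_i|)<\infty$. Applying \eqref{pair} to $u_i^+$ and $u_i^-$ shows that $zn_i$ is integrable and $m(zn_i)=0$. Integrating \eqref{young} with $h=-n_i$, and then using \eqref{compare}, we get
\[
 0\le m(z\log(z/\eta_i))-J^*+J_i(n_i)\le0 .
\]
Equality therefore holds in \eqref{young}, so $z=\xi_i$. Thus $\eta_ie^{-n^k}\to\eta_ie^{-n_i}$ in $L^1(m)$, as required.
\end{proof}

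\begin{proof}[Proof of Theorem~\ref{t:ex}]
Let $\mathcal K_k$ be the set of $\sF_{\tau_k}$-measurable random vectors $\zeta$ with $\zeta\in K_{\tau_k}$. It is a nonempty closed subset of $L^1(\bP)$.

\medskip\noindent{\it Solving up to $\tau_k$.}
We claim that for each $\zeta\in\mathcal K_k$, there is a unique $K$-valued process $\sS^k(\zeta)$ on $[0,\tau_k]$ that has the dynamics in \eqref{bsde} and ends at $\zeta$. We also claim that there is a constant $\Lambda_k$ such that
\begin{equation}\label{lip}
 \E|\sS^k(\zeta)_\sigma-\sS^k(\zeta')_\sigma|\le\Lambda_k\,\E|\zeta-\zeta'|\quad\text{for all stopping times }\sigma\le\tau_k .
\end{equation}
Choose $b_k\in(0,k)$ such that the conditions $p\in(0,k]^I$ and $G(p)\ge1/(2k)$ imply $\min_ip_i\ge2b_k$. Let $\pi$ be the projection onto $[b_k,k]^I$, and put $F^k(t,p):=1_{\{t<\tau_k\}}F(t,\pi(p))$. For some constant $C_k$, this function is bounded by $C_k$ and is $C_k$-Lipschitz in $p$. The equation
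\begin{equation}\label{trunc}
 P_t=\E_t\Big[\zeta+\int_t^TF^k(s,P_s)\,ds\Big]
\end{equation}
has a unique solution, because its right side is a contraction for the norm $\E\int_0^Te^{2C_kt}|P_t|\,dt$. The solution is of class (D) and equals $\zeta$ from time $\tau_k$ on. By Gronwall's inequality, it satisfies \eqref{lip} with $\Lambda_k=e^{C_kT}$. Any $K$-valued process as in the claim solves \eqref{trunc}. It remains to show that the solution of \eqref{trunc} is $K$-valued on $[0,\tau_k]$, for then the projection has no effect.

Let $\delta:=\min\{1/(2k^2),\,b_k/C_k\}$. Suppose that $P_{s\wedge\tau_k}\in K_{s\wedge\tau_k}$ for some $s$, as is true for $s=T$. Let $(s-\delta)^+\le t\le s$. On $\{t<\tau_k\}$, the vector $p:=\E_t[P_{s\wedge\tau_k}]$ satisfies $p_i\le\Pi(\eta_i)_t\le k$ and, by concavity,
\[
 G(p)\ge\E_t[\Pi(G(\eta))_{s\wedge\tau_k}]\ge1/k-k\delta\ge1/(2k).
\]
Hence $P_{i,t}\ge2b_k-C_k\delta\ge b_k$ on this event. Since $F^k_i\le\eta_i1_{\{t<\tau_k\}}$, we also have $P_{i,t}\le\Pi(\eta_i)_t\le k$ there. So the projection has no effect between $(s-\delta)^+\wedge\tau_k$ and $s\wedge\tau_k$, and Lemma~\ref{l:apriori} shows that $P\in K$ on this interval. Finitely many repetitions prove the claims.

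\medskip\noindent{\it Selecting a convergent sequence.}
Let $P^r:=\sS^r(\Pi(\eta)_{\tau_r})$ for $r\in\mathbb N$. For $l\ge k$, define
\[
 d_{k,l}:=\sup_{r\ge l}\ \liminf_{r'\to\infty}|P^{r'}_{\tau_k}-P^r_{\tau_k}| .
\]
A bounded sequence in $\R^I$ approaches its set of limit points. Thus $d_{k,l}\to0$ almost surely as $l\to\infty$. The convergence also holds in $L^1$, because $d_{k,l}\le|\Pi(\eta)_{\tau_k}|$. Put $\eps_k:=2^{-k}/\Lambda_k$, and choose $l_k\ge k$ with $\E[d_{k,l_k}]\le\eps_k$. Define random indices by $N_1:=l_1$ and
\[
 N_{k+1}:=\min\big\{r\ge l_{k+1}:\ |P^r_{\tau_k}-P^{N_k}_{\tau_k}|\le d_{k,l_k}+\eps_k\big\}.
\]
The index $N_{k+1}$ is finite because $N_k\ge l_k$, and it is $\sF_{\tau_k}$-measurable by induction. Set $Q^k:=\sS^k(P^{N_k}_{\tau_k})$.

Since $N_{k+1}$ is known at time $\tau_k$, the process $P^{N_{k+1}}$ is $K$-valued and has the dynamics in \eqref{bsde} on $[\tau_k,\tau_{k+1}]$. Precede it by $\sS^k(P^{N_{k+1}}_{\tau_k})$ on $[0,\tau_k]$. By the uniqueness proved above, the resulting process is $Q^{k+1}$. Hence \eqref{lip} gives, for all $j\le k$,
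\[
 \E|Q^{k+1}_{\tau_j}-Q^k_{\tau_j}|\le\Lambda_k\,\E|P^{N_{k+1}}_{\tau_k}-P^{N_k}_{\tau_k}|\le2^{1-k}.
\]

\medskip\noindent{\it Passing to the limit.}
For each $j$, the sequence $(Q^k_{\tau_j})_{k\ge j}$ converges in $L^1$ to some $\zeta_j\in\mathcal K_j$. For $k>j$, we have $Q^k_{\tau_j}=\sS^{j+1}(Q^k_{\tau_{j+1}})_{\tau_j}$, so \eqref{lip} gives $\zeta_j=\sS^{j+1}(\zeta_{j+1})_{\tau_j}$. The processes $\sS^j(\zeta_j)$ therefore extend one another. Since $\tau_j=T$ eventually, they define a positive c\`adl\`ag process $P$ on $[0,T]$ with the required dynamics. As $P$ is $K$-valued, it is of class (D) and $P_T=\eta_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:un}]
The first assertion follows from Lemma~\ref{l:sys}(c). Under Assumptions~\ref{a1} and~\ref{a3}, an equilibrium exists by Theorem~\ref{t:ex}. It remains to identify the stock price in an arbitrary equilibrium. By \eqref{xibd},
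\begin{equation}\label{xiD}
 \xi_1e^{\kappa_1\eps|D|}\le C\big(\eta_1e^{\eps|D|}+Z\big)\in L^1(m).
\end{equation}
Fix $t<T$, a number $\lambda$, and an event $H\in\sF_t$ on which $R_t$ is bounded. On $H\times(t,T]$, add
\begin{equation}\label{pert}
 \lambda\,(-R_t,\ 1,\ D-R_t)
\end{equation}
to $(\theta_1,\psi_1,c_1)$. The result is a bounded strategy. By \eqref{xiD}, its expected utility is finite and differentiable for $\lambda$ near zero. Optimality gives $\E[1_H\int_{(t,T]}\xi_1(D-R_t)\,d\mu]=0$. Hence $R=\Pi(\xi_1D)/\Pi(\xi_1)$, which determines $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
By \eqref{bond} and Jensen's inequality,
\begin{equation}\label{jen}
 e^{-\beta D_t}\le C_\beta\,\E_t[e^{-\beta D_T}]\quad\text{for all }\beta\ge\alpha_\Sigma .
\end{equation}
Condition \eqref{bond} implies Assumption~\ref{a3} as soon as $G(\eta)\in L^1(m)$. By Lemma~\ref{l:sys}(a), this is the case whenever an Euler system exists. The uniqueness claims now follow from \eqref{jen} and Theorem~\ref{t:un}.

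\medskip\noindent{\it Sufficiency.}
Suppose that $\E[|D_T|e^{-\alpha_1D_T}]<\infty$. By \eqref{jen}, $\eta_1\le CZ\in L^1(m)$, so \eqref{bsde} has a solution. Step 1 in the proof of Theorem~\ref{t:ver} uses only the integrability of $\eta$, so it yields an Euler system. By Lemma~\ref{l:sys}(c), the strategies in \eqref{cand} are bounded, and hence admissible. The function $x^{\kappa_1}(1+|\log x|)$ is bounded on $(0,1]$ and increasing on $[1,\infty)$. Thus \eqref{xibd} and $\eta_1\le CZ$ give
\[
 \xi_1|D|\le C(1+Z\log^+Z).
\]
The right side is in $L^1(m)$ by Jensen's inequality. This is all that Step 2 needs, so the strategies are optimal.

\medskip\noindent{\it Necessity.}
In an equilibrium, let agent 1 sell $\lambda\ge0$ shares at time zero, as in \eqref{pert}. Her objective becomes $\phi(\lambda):=m(\xi_1e^{\lambda\alpha_1(D-R_0)})$. By \eqref{xibd}, $\phi(\kappa_1)<\infty$. So $\phi$ is finite on $[0,\kappa_1]$, where optimality gives $\phi\ge\phi(0)$, and $\xi_1D^+$ is integrable. Monotone convergence of the difference quotients gives $m(\xi_1(D-R_0))\ge0$. Hence $\xi_1D\in L^1(m)$. Since $\xi_{1,T}=\eta_{1,T}e^{-\vt_{1,T}}$ with $\vt_1$ bounded, we obtain $\E[|D_T|e^{-\alpha_1D_T}]<\infty$.
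\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ce}]
Here $\eta=(e^{-D},1)$ and $u_2=-u_1$. On an interval on which $M$ is constant, \eqref{bsde} is a locally Lipschitz ODE. We need two of its solutions.

First, if $D$ is constant up to time $1$, then $P_t=(2-t)\eta_t$. Second, suppose that $D=0$ on an interval of length $\ell$. There $P=(Ae^{-u_1},Ae^{u_1})$, and the ODE reads $A'=-1$, $(Au_1)'=0$. If $P=(x,y)$ at the right endpoint and $a:=\sqrt{xy}$, then at the left endpoint $P$ equals
\begin{equation}\label{Hmap}
 H_\ell(x,y):=(a+\ell)\Big((a/y)^{a/(a+\ell)},\ (y/a)^{a/(a+\ell)}\Big).
\end{equation}
The second coordinate is at most $y+\ell$, because $g\le1$.

\medskip\noindent{\it The dividend in part (a).}
Let $\chi$ be a standard exponential random variable. Set
\[
 t(r):=\tfrac12(1-e^{-r}),\qquad\sigma:=t(\chi),\qquad\ell:=\tfrac12e^{-4\chi^2},\qquad y:=2-\sigma-\ell\in[1,2].
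\]
Use the augmented filtration of $1_{\{t\ge\sigma\}}$, and define
\[
 D_{t(r)}:=7r^2\ \text{ for }r<\chi,\qquad D:=0\ \text{ on }[\sigma,\sigma+\ell),\qquad D:=2\log(y/\ell)\ \text{ on }[\sigma+\ell,1].
\]
Then $0\le D\le8\chi^2+3$. Suppose that an equilibrium exists, and use the notation of Lemma~\ref{l:sys}. We show that the present value of agent 2's debt must tend to zero, and then that it cannot.

\medskip\noindent{\it Budget identities.}
Let $n^k$ approximate $n_i$ as in the definition of admissibility. For $s\in(0,1)$, the process $sn^k$ is the net trade of a bounded strategy, and $J_i(sn^k)\to J_i(sn_i)$ by H\"older's inequality. So $J_i(sn_i)\ge J_i(n_i)$. Letting $s\uparrow1$ in the difference quotient gives $m(\xi_in_i)\ge0$ by monotone convergence. Thus $\xi_i$ has finite entropy. Lemma~\ref{l:budget} now yields \eqref{compare} for $i=2$, and taking $n=n^k$ there shows that $m(\xi_2n_2)=0$.

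At times $t(r)<\sigma$, all processes are deterministic functions of $r$. In this variable, put
\[
 v_i:=e^{-r}\Pi(\xi_i),\quad p_i:=e^{-r}P_i,\quad\lambda:=t'/A,\quad\gamma_2:=\tfrac12e^{-2r},\quad\gamma_1:=e^{-7r^2}\gamma_2 .
\]
Local martingales are constant after $\sigma$, so $P_\sigma=H_\ell(\ell^2/y,y)=2\ell\,(\sqrt{\ell/y},\sqrt{y/\ell})$. Let $\beta_i(r)$ be $e^{-r}$ times the value of $P_{i,\sigma}$ when $\chi=r$. Then $\beta_1$ and $\beta_2$ lie within constant factors of $e^{-r-6r^2}$ and $e^{-r-2r^2}$, respectively. The definition of an Euler system gives
\begin{equation}\label{v}
 v_i(r)=\int_r^\infty(\gamma_ie^{-n_i}+\beta_ie^{-\vt_i})\,ds,\qquad\gamma_ie^{-n_i}=\lambda v_i,\qquad\vt_i'=-\lambda u_i .
\end{equation}
Consequently,
\begin{equation}\label{p}
 -p_i'=\lambda(1+u_i)p_i+\beta_i,\qquad\lambda p_i=\gamma_ie^{-u_i},\qquad e^{2u_2}=e^{7r^2}p_1/p_2 .
\end{equation}
After $\sigma$ we have $d(\Pi(\xi_i)\vt_i)=-\xi_in_i\,dt$, so $\int_{[\sigma,1]}\xi_in_i\,d\mu=\Pi(\xi_i)_\sigma\vt_{i,\sigma}$. Differentiating $v_i\vt_i$ by means of \eqref{v} and using $\vt_i(0)=0$, we therefore find
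\[
 v_i(r)\vt_i(r)=\int_r^\infty(\gamma_ie^{-n_i}n_i+\beta_ie^{-\vt_i}\vt_i)\,ds-m(\xi_in_i).
\]
The budget identities, and Jensen's inequality with the weights in \eqref{v}, give
\begin{equation}\label{tv}
 \lim_{r\to\infty}v_2\vt_2=0,\qquad p_i(r)=v_i(r)e^{\vt_i(r)}\le\int_r^\infty(\gamma_i+\beta_i)\,ds .
\end{equation}

\medskip\noindent{\it The contradiction.}
All estimates below are for large $r$. Since $n_1+n_2=0$, the Cauchy--Schwarz inequality gives
\[
 \sqrt{p_1p_2}=\sqrt{v_1v_2}\ge\int_r^\infty\sqrt{\gamma_1\gamma_2}\,ds\ge\frac{\sqrt{\gamma_1\gamma_2}}{Cr}.
\]
Hence $\lambda=\sqrt{\gamma_1\gamma_2/(p_1p_2)}\le Cr$. By \eqref{tv}, $p_1\le Ce^{-6r^2}$. It follows that
\[
 p_2\ge e^{-r^2-Cr}\qquad\text{and}\qquad -u_1=u_2\le Cr^2 .
\]
Then \eqref{p} gives $-p_1'\ge\beta_1-Cr^3p_1$. Integrating over $[r,r+r^{-3}]$ yields $p_1\ge e^{-6r^2-Cr}$, and so $e^{-u_2}\le\sqrt{p_2}\,e^{-r^2/2+Cr}$. Therefore
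\[
 -p_2'=\gamma_2(1+u_2)e^{-u_2}+\beta_2\le\sqrt{p_2}\,e^{-r^2/2+Cr}.
\]
Since $p_2\to0$ by \eqref{tv}, integration gives $p_2\le e^{-r^2+Cr}$. We have shown that $\varphi:=-\log p_2=r^2+O(r)$.

Next, $u_2=\varphi+\log(\gamma_2/\lambda)\ge\varphi-Cr$, so \eqref{p} gives $\varphi'\ge\lambda(\varphi-Cr)$. With this constant $C$ fixed,
\[
 \lambda\le\big(\log(\varphi-Cr)\big)'+\frac C{\varphi-Cr},\qquad\text{and hence}\qquad\int_0^r\lambda\,ds\le2\log r+O(1).
\]
By \eqref{v}, $-v_2'/v_2=\lambda+\beta_2/p_2$, and the last term is integrable on $[0,\infty)$. Thus $v_2\ge1/(Cr^2)$, and $-\vt_2=\varphi+\log v_2\ge r^2/2$. So $v_2\vt_2\le-1/(2C)$ for all large $r$, which contradicts \eqref{tv}. This proves (a).

\medskip\noindent{\it The dividend in part (b).}
Fix a large integer $k_0$. For $k\ge k_0$, let $\ell_k:=2^{-k}$ and $q_k:=4\ell_k$, and define $t_{k_0}:=0$ and $t_{k+1}:=t_k+\ell_k$. Let $N\ge k_0$ be an integer-valued random variable with $\bP(N>k\,|\,N\ge k)=q_k$. Set
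\[
 D_t:=3N(\log2)\,1_{\{t\ge t_{N+1}\}},
\]
and use the augmented filtration of $D$. Since $\bP(N\ge k)=2^{-k^2/2+O(k)}$, the random variable $D_T$ has Gaussian tails. Assumptions~\ref{a1} and~\ref{a2} hold by Section~\ref{s:exs}.

Suppose that points $z_k\in(0,2]^2$, $k\ge k_0$, satisfy
\begin{equation}\label{orbit}
 z_k=\Phi_k(z_{k+1}):=q_kH_{\ell_{k+1}}(z_{k+1})+(1-q_k)(2-t_{k+1})\,(\ell_k^3,1).
\end{equation}
For $k\le N$, let $P$ solve the ODE on $[t_k,t_{k+1})$ with $P_{t_{k+1}-}=z_k$. For $t\ge t_{N+1}$, let $P_t:=(2-t)\eta_t$. Equation \eqref{orbit} says that the jump of $P$ at each time $t_{k+1}$ has conditional mean zero. As $N<\infty$, the process $P$ is a bounded solution of \eqref{bsde}. By Theorem~\ref{t:ver}, it gives an equilibrium. If $z_{k_0}=(x,y)$, then $A_0=\sqrt{xy}+\ell_{k_0}$.

\medskip\noindent{\it A continuum of solutions.}
Consider the rectangles
\[
 B_k:=[\ell_k^{7/3},\ell_k^2]\times[\tfrac12,\,2-t_{k+1}],
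\]
and write $\ell:=\ell_{k+1}=\ell_k/2$. If $k_0$ is large enough, then \eqref{Hmap} gives the following three facts for all $k\ge k_0$.
\begin{itemize}
\item On $B_{k+1}$, the second coordinate of $\Phi_k$ lies in $[\frac12,2-t_{k+1}]$.
\item On the left side of $B_{k+1}$, the number $a$ is of order $\ell^{7/6}$, so $(a/y)^{a/(a+\ell)}\ge\frac12$. The first coordinate of $\Phi_k$ is at least $q_k\ell/2=\ell_k^2$.
\item On the right side of $B_{k+1}$, we have $a=\ell\sqrt y$, so $a/(a+\ell)\ge\frac25$ and $a/y\le\sqrt2\,\ell$. The first coordinate of $\Phi_k$ is $O(\ell_k^{12/5})$, and hence at most $\ell_k^{7/3}$.
\end{itemize}
Call a continuous curve in $B_k$ a \emph{crossing} if it joins the two vertical sides. By the three facts, the image under $\Phi_k$ of a crossing of $B_{k+1}$ contains a crossing of $B_k$.

Fix any $b$ in the nondegenerate interval $[2\ell_{k_0}^{7/3},\ell_{k_0}^2/2]$. Every crossing of $B_{k_0}$ contains a point with $xy=b$. Starting from a crossing of $B_l$ for any $l>k_0$, we thus obtain points $z_k\in B_k$, $k_0\le k\le l$, that satisfy \eqref{orbit} for $k<l$ and have $xy=b$ at $k_0$. The rectangles are compact and the maps $\Phi_k$ are continuous, so a diagonal argument gives an infinite sequence with the same properties. The corresponding equilibrium has $A_0=\sqrt b+\ell_{k_0}$, which proves (b).
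\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BC} S. Basak and D. Cuoco. An equilibrium model with restricted stock market participation. \emph{Rev. Financ. Stud.} 11, 1998.
\bibitem{BCe} S. Biagini and A. \v Cern\'y. Admissible strategies in semimartingale portfolio selection. \emph{SIAM J. Control Optim.} 49, 2011.
\bibitem{Bou} N. Bourbaki. \emph{General Topology, Chapters 1--4}. Springer, 1989.
\bibitem{Cal} L. E. Calvet. Incomplete markets and volatility. \emph{J. Econom. Theory} 98, 2001.
\bibitem{CL} P. O. Christensen and K. Larsen. Incomplete continuous-time securities markets with stochastic income volatility. \emph{Rev. Asset Pricing Stud.} 4, 2014.
\bibitem{six} F. Delbaen, P. Grandits, T. Rheinl\"ander, D. Samperi, M. Schweizer, and C. Stricker. Exponential hedging and entropic penalties. \emph{Math. Finance} 12, 2002.
\bibitem{FHT} S. Fan, Y. Hu, and S. Tang. Multi-dimensional backward stochastic differential equations of diagonally quadratic generators: the general result. arXiv:2007.04481.
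\bibitem{FHT2} S. Fan, Y. Hu, and S. Tang. Systems of quadratic BSDEs with unbounded terminal data. arXiv:2611.29271.
\bibitem{GLL} P. Guasoni, K. Larsen, and G. Leoni. Existence of an equilibrium with limited stock market participation and power utilities. arXiv:2402.07185.
\bibitem{H} J. Hugonnier. Rational asset pricing bubbles and portfolio constraints. \emph{J. Econom. Theory} 147, 2012.
\bibitem{KS} Yu. Kabanov and C. Stricker. A teachers' note on no-arbitrage criteria. \emph{S\'eminaire de Probabilit\'es XXXV}, 2001.
\bibitem{L} K. Larsen. Stock bubbles in limited participation models with power utilities. arXiv:2611.24912.
\bibitem{MP} J.-F. Mertens and T. Parthasarathy. Equilibria for discounted stochastic games. CORE Discussion Paper 8750, 1987.
\bibitem{Sch} W. Schachermayer. Optimal investment in incomplete markets when wealth may become negative. \emph{Ann. Appl. Probab.} 11, 2001.
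\bibitem{Toda} A. A. Toda. Huggett economies with multiple stationary equilibria. MPRA Paper 78984, 2017.
\bibitem{W} K. Weston. Existence of an equilibrium with limited participation. arXiv:2206.12399.
\bibitem{W2} K. Weston. Universal basic income in a financial equilibrium. arXiv:2601.07626.
\bibitem{WZ} K. Weston and G. \v Zitkovi\'c. An incomplete equilibrium with a stochastic annuity. \emph{Finance Stoch.} 24, 2020.
\bibitem{XZ} H. Xing and G. \v Zitkovi\'c. A class of globally solvable Markovian quadratic BSDE systems and applications. \emph{Ann. Probab.} 46, 2018.
\end{thebibliography}
\end{document}
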